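\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\title{An elementary proof of the characterisations\\ of generalised Paley maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Jones proved that the generalised Paley maps are precisely the orientably regular maps whose orientation-preserving automorphism group is primitive and faithful on the vertices. He also proved that they account for all orientably regular embeddings of a generalised Paley graph of order $q=p^e$ and valency divisible by $(q-1)/(p-1)$. We give short, self-contained proofs of both theorems, using nothing deeper than Sylow's theorem. The first no longer needs the theorems of Frobenius and Thompson. The second is deduced from the first by counting fixed vertices, so it needs neither the automorphism group of the graph nor the classification of finite simple groups, and it holds whenever the valency is at least $(q-1)/(p-1)$.
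\end{abstract}

\section{Introduction}

An oriented map $\cal M$ is called {\sl orientably regular\/} when any arc can be carried to any other by the group ${\rm Aut}^+{\cal M}$ of its orientation-preserving automorphisms. Finite fields supply an important family of examples, the generalised Paley maps ${\cal M}_q(s)$. These embed the generalised Paley graphs $P_q^{(n)}$ of Lim and Praeger~\cite{LP}, and they include all the orientably regular embeddings of complete graphs~\cite{JJ}. Jones~\cite{Jon} characterised them in two ways, and our purpose is to simplify both proofs. (His results on Galois conjugacy are not considered here.)

The first characterisation~\cite[Theorem~5.1]{Jon} says that they are the orientably regular maps for which ${\rm Aut}^+{\cal M}$ is primitive and faithful on the vertices. The original proof uses Frobenius's theorem, Thompson's theorem~\cite{Tho} on the nilpotence of Frobenius kernels, and a count of the generating pairs of an affine group modulo its automorphisms. Jones and Ma\v caj have since extended the result to dessins~\cite{JM}, and Du, Tian and Li~\cite{DTL} have studied regular maps for which the number of vertices is assumed to be a prime power.

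The second~\cite[Theorem~4.1]{Jon} says that $P_q^{(n)}$ has no other orientably regular embeddings if $q=p^e$ and $(q-1)/(p-1)$ divides $n$. Its proof starts from the description of ${\rm Aut}\,P_q^{(n)}$ in~\cite{LP}, which depends on the classification of finite simple groups. Jones notes that classical results suffice for the Paley graphs and for $e\le 2$, and Ponomarenko~\cite{Pon} has studied this group when $q$ is large compared with $(q-1)/n$.

After some preliminaries in \S 2, we prove the first characterisation as Theorem~3.1. We add up the amounts by which an automorphism turns the arcs at the various vertices, show that the automorphisms with total $0$ form the additive group of a field, and read off the map directly. In Theorem~4.1 we obtain the second characterisation by showing that the order and valency of the graph already force primitivity.

The individual devices are classical. The total turning is the transfer homomorphism, whose use in place of Frobenius's theorem is well known (see~\cite{Sha}). Finding an invariant Sylow subgroup is the standard argument for fixed-point-free automorphisms~\cite[\S 10.1]{Gor}, and the group theory in \S 3 is close to that of Herstein's theorem on abelian maximal subgroups~\cite{Her}. The field comes from Schur's lemma. Lemma~2.2 is a case of a familiar fact about normalisers~\cite[\S 3]{Wie}, and the estimate in Lemma~4.2 comes from Witt's proof of Wedderburn's theorem~\cite{Wit}. All of these are proved below in the form required. The reduction of the second characterisation to the first appears to be new.

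\section{Generalised Paley maps}

Our maps lie on compact connected oriented surfaces and have at least one edge. Loops and multiple edges are allowed, each edge carries two arcs, and isomorphisms preserve orientation. A map is determined by its graph together with the permutation $\rho$ which sends each arc to the next one around its initial vertex. The group ${\rm Aut}^+{\cal M}$ commutes with $\rho$ and acts freely on the arcs (see~\cite{JS} for these basic facts).

For an orientably regular map $\cal M$ of valency $n$ we write $G={\rm Aut}^+{\cal M}$, we let $V$ be the vertex set, and we put $q=|V|$, so that $|G|=nq$. We choose a vertex and call it $0$. Its stabiliser $H$ is cyclic of order $n$, generated by the automorphism $x$ which agrees with $\rho$ on the arcs leaving $0$. Groups act on the left.

Now let $F$ be a field of order $q=p^e$, with $p$ prime, and let $S=\langle s\rangle$ be a subgroup of order $n$ in $F^*$. The pair $q,n$ is {\sl admissible\/} if
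\[-1\in S\quad\hbox{and}\quad F=F_p[s],\]
or equivalently, if $n$ is even for odd $p$, and $p$ has multiplicative order $e$ mod~$(n)$. In this case $P_q^{(n)}$ is the simple graph on $F$ in which two vertices are adjacent when their difference is in $S$. It is connected because $S$ spans $F$. The {\sl generalised Paley map\/} ${\cal M}_q(s)$ is the embedding in which the neighbours of each vertex $v$ have the cyclic order
\[v+1,\; v+s,\; \ldots,\; v+s^{n-1}.\eqno(2.1)\]

\begin{lemma}
The map ${\cal M}_q(s)$ is orientably regular. Its orientation-preserving automorphisms are the transformations $v\mapsto av+b$ with $a\in S$ and $b\in F$, and they act primitively and faithfully on the vertices.
\end{lemma}

\noindent{\sl Proof.} These $nq$ transformations preserve the cyclic orders $(2.1)$. There are only $nq$ arcs, so they form the whole of ${\rm Aut}^+{\cal M}_q(s)$, which is therefore transitive on arcs and faithful on vertices. A block $B$ containing $0$ satisfies $sB=B$, and $B+b=B$ for each $b\in B$. It is thus an ideal of $F_p[s]=F$, so it is $\{0\}$ or $F$.\hfill$\square$

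\medskip

Both characterisations depend on the following observation.

\begin{lemma}
In any orientably regular map, the vertices fixed by a subgroup $L\le H$ form the orbit of $0$ under the normaliser $N_G(L)$. Their number $|N_G(L):H|$ therefore divides $q$.
\end{lemma}

\noindent{\sl Proof.} The vertex $g(0)$ is fixed by $L$ if and only if $g^{-1}Lg\le H$. A cyclic group has at most one subgroup of each order, so this is equivalent to $g^{-1}Lg=L$.\hfill$\square$

\section{Vertex-primitive maps}

\begin{thm}
For an orientably regular map $\cal M$, the action of ${\rm Aut}^+{\cal M}$ on the vertices is primitive and faithful if and only if ${\cal M}\cong{\cal M}_q(s)$ for some generalised Paley map ${\cal M}_q(s)$.
\end{thm}

\noindent{\sl Proof.} One implication is Lemma~2.1. For the other, suppose that $G$ is primitive and faithful on $V$. Then $q>1$, since $|G|\ge 2$, and $H$ is a maximal subgroup of $G$. If $n=1$ the graph is $K_2$ and ${\cal M}\cong{\cal M}_2(1)$, so assume that $n>1$. By faithfulness a subgroup $L\ne 1$ of $H$ is not normal in $G$, so $N_G(L)=H$ by maximality. Lemma~2.2 now shows that $H$ acts freely on $V\setminus\{0\}$.

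\medskip

\noindent{\sl The total turning.} Choose an arc $\alpha_v$ leaving each vertex $v$. By making one choice in each orbit of $H$ on $V\setminus\{0\}$ and transporting it by $H$, we can arrange that $x\alpha_v=\alpha_{xv}$ for all $v\neq 0$. For $g\in G$ define $r(g,v)$ and $\tau(g)$ in ${\bf Z}_n$ by
\[g\alpha_v=\rho^{\,r(g,v)}\alpha_{gv},\qquad \tau(g)=\sum_{v\in V}r(g,v).\]
As $G$ commutes with $\rho$ we have $r(gh,v)=r(g,hv)+r(h,v)$, so $\tau:G\to{\bf Z}_n$ is a homomorphism. Our choice of arcs gives $\tau(x)=r(x,0)=1$. Hence $K=\ker\tau$ has order $q$ and meets $H$ trivially, so it acts regularly on $V$. Moreover,
\[\hbox{\sl the only non-trivial subgroup $U\le K$ normalised by $x$ is $K$,}\eqno(3.1)\]
since $UH$ is a subgroup properly containing $H$, so that $UH=G$ and $|U|=q$.

\medskip

\noindent{\sl The kernel is abelian.} Each vertex $g(0)$ is the unique fixed vertex of $gxg^{-1}$, so $x$ has at least $q$ conjugates. They all lie in the coset $Kx=\tau^{-1}(1)$, of size $q$, so they fill it. Let $P\neq 1$ be a Sylow subgroup of $K$. By Sylow's theorem $xPx^{-1}=kPk^{-1}$ for some $k\in K$, so $P$ is normalised by $k^{-1}x$, which is a conjugate of $x$. Thus $x$ normalises a conjugate of $P$, and hence also the centre of that conjugate. This centre is non-trivial, so by $(3.1)$ it is $K$.

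\medskip

\noindent{\sl The field and the map.} Write $K$ additively, and identify it with $V$ by $k\mapsto k(0)$. Then $K$ acts by translations, and $x$ acts as the automorphism $s$ of $K$ induced by conjugation, which has order $n$ by faithfulness. Let $F$ be the commutative ring of endomorphisms of $K$ generated by $s$. The kernel of any non-zero $f\in F$ is a proper $s$-invariant subgroup, so it is trivial by $(3.1)$. Thus $F$ is a finite integral domain, and hence a field.

Let $w$ be the end of $\alpha_0$. Then $w\neq 0$, for otherwise every edge would be a loop and we would have $q=1$. The additive map $F\to K$, $f\mapsto f(w)$, is injective, and by $(3.1)$ it is onto. Using it to identify $V$ with $F$, we have $w=1$, and $x$ is multiplication by $s$. The successive arcs $\alpha_0, x\alpha_0,\ldots, x^{n-1}\alpha_0$ therefore end at the distinct vertices $1,s,\ldots,s^{n-1}$, and translation gives the cyclic order $(2.1)$ at every vertex. Finally, translating the edge $\{0,1\}$ by $-1$ shows that $-1\in\langle s\rangle$. Since $s$ generates $F$ as a ring, the pair $q,n$ is admissible and ${\cal M}\cong{\cal M}_q(s)$.\hfill$\square$

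\section{Embeddings of generalised Paley graphs}

The hypothesis of the next theorem holds, in particular, whenever $(q-1)/(p-1)$ divides $n$, which is the case treated in~\cite{Jon}.

\begin{thm}
If $q=p^e$ and $n$ form an admissible pair with $n\ge (q-1)/(p-1)$, then up to isomorphism the orientably regular embeddings of $P_q^{(n)}$ are exactly the maps ${\cal M}_q(s)$ with $s$ of order $n$ in $F_q^*$.
\end{thm}

We need two lemmas, the first of them purely arithmetic.

\begin{lemma}
Let $q=p^e$ with $e>1$, and let $n\ge (q-1)/(p-1)$ be a divisor of $q-1$. Then $p$ has multiplicative order $e$ modulo some prime power $\ell$ dividing $n$.
\end{lemma}

\noindent{\sl Proof.} Put $m=(q-1)/\Phi_e(p)$, where $\Phi_e$ is the $e$-th cyclotomic polynomial. The factorisation $t^e-1=\prod_{d\mid e}\Phi_d(t)$ shows that $m$ is an integer, divisible by $p^d-1$ for every proper divisor $d$ of $e$. Each primitive $e$-th root of unity $\zeta$ satisfies $|p-\zeta|>p-1\ge 1$, so $\Phi_e(p)>p-1$ and hence $m<n$. Some prime power $\ell$ therefore divides $n$ but not $m$. It divides $p^e-1$, but it does not divide $p^d-1$ for any proper divisor $d$ of $e$.\hfill$\square$

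\begin{lemma}
Let $\cal M$ be an orientably regular map with a simple underlying graph and $p^e$ vertices. If its valency is divisible by a prime power $\ell>1$ modulo which $p$ has order $e$, then $G$ is primitive and faithful on the vertices.
\end{lemma}

\noindent{\sl Proof.} The action is faithful because an arc of a simple graph is determined by its ends. Let $R$ be the subgroup of order $\ell$ in $H$, and let $L$ be its unique subgroup of prime order. By Lemma~2.2, $L$ fixes exactly $p^a$ vertices for some $a$, and $a<e$ by faithfulness. Every non-trivial subgroup of $R$ contains $L$, so $R$ acts freely on the remaining vertices. Thus $p^a\equiv p^e\equiv 1$ mod~$(\ell)$, which forces $a=0$.

A block containing $0$ is invariant under $R$, so it consists of $0$ and some orbits of length $\ell$. Its size divides $p^e$, so it is a power $p^b\equiv 1$ mod~$(\ell)$ with $0\le b\le e$. Hence $b=0$ or $e$, and $G$ is primitive.\hfill$\square$

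\medskip

\noindent{\sl Proof of Theorem~4.1.} The maps ${\cal M}_q(s)$ are orientably regular embeddings of $P_q^{(n)}$ by Lemma~2.1. Conversely, for any such embedding $\cal M$ the group $G$ is primitive and faithful on the vertices. If $e=1$ this is because the graph is simple and of prime order, and if $e>1$ it follows from Lemmas~4.2 and~4.3. By Theorem~3.1, $\cal M$ is a generalised Paley map. Its field has order $q$, the number of vertices, and its parameter $s$ has order $n$, the valency.\hfill$\square$

\begin{cor}
Under the hypotheses of Theorem~4.1, $P_q^{(n)}$ has exactly $\phi(n)/e$ orientably regular embeddings, up to isomorphism. This applies to the Paley graphs, with $q\equiv 1$ {\rm mod}~$(4)$ and $n=(q-1)/2$, and to the complete graphs $K_q$, with $n=q-1$.
\end{cor}

\noindent{\sl Proof.} The $\phi(n)$ generators of $S$ fall into orbits of length $e$ under ${\rm Gal}\,F$, and a field automorphism sending $s$ to $s'$ is an isomorphism ${\cal M}_q(s)\to{\cal M}_q(s')$. Conversely, if these maps are isomorphic then some isomorphism $f$ fixes the arc from $0$ to $1$, so that $f(s^i)=(s')^i$ for all $i$. Now $f$ normalises the group in Lemma~2.1, and hence its unique Sylow $p$-subgroup, the group of translations. As $f(0)=0$, it follows that $f$ is additive. Since $S$ spans $F$, it is a field automorphism sending $s$ to $s'$.\hfill$\square$

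\medskip

\noindent{\bf Remarks. 1.} Nothing about $P_q^{(n)}$ was used to identify $\cal M$, beyond its being simple, of order $q$ and of valency $n$. Thus every orientably regular map with a simple graph of order $q=p^e$, and with valency $n\ge(q-1)/(p-1)$ dividing $q-1$, is a generalised Paley map.

\smallskip

\noindent{\bf 2.} For any admissible pair with $e>1$, the exponent $e$ is the least common multiple of the orders of $p$ modulo the prime powers dividing $n$. If $e$ is itself a prime power then one of these orders equals $e$, so Lemma~4.3 applies and the conclusion of Theorem~4.1 holds with no lower bound on $n$. The method does not reach every admissible pair: for $q=64$ and $n=21$, for example, the orders are $2$ and $3$, whereas $e=6$.

\end{document}
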